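\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HV}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ham}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of homogenization for quasiconvex viscous HJ equations]
{A short proof of stochastic homogenization for quasiconvex\\
and possibly degenerate viscous HJ equations in 1d}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
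We give a short proof of Davini's homogenization theorem for one-dimensional,
possibly degenerate, viscous Hamilton-Jacobi equations with Hamiltonian
$G(p)+\beta V(x,\omega)$, where $G$ is quasiconvex and superlinear and the medium
satisfies the scaled hill condition. We use classical solutions of a regularized ODE
as approximate correctors and insert them directly in the perturbed test function
method. Beyond elementary ODE and viscosity theory, the proof needs only Birkhoff's
theorem and the well-posedness of the Cauchy problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note deals with the limit, as $\eps\to0^+$, of the solutions to the viscous
Hamilton-Jacobi (HJ) equation
\begin{equation}\label{eq:HJ}
\partial_t u^\eps=\eps a\Big(\frac x\eps,\omega\Big)\partial^2_{xx}u^\eps
+G(\partial_xu^\eps)+\beta V\Big(\frac x\eps,\omega\Big)
\qquad\hbox{in $(0,+\infty)\times\R$.}
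\end{equation}
Here $G$ is quasiconvex and superlinear, $\beta\ge0$, and $a$, $V$ are stationary
ergodic processes with values in $[0,1]$. Nothing is assumed about the zero set of $a$.
Davini \cite{D24} proved that, under a \emph{scaled hill condition} on $(a,V)$,
equation \eqref{eq:HJ} homogenizes, with a quasiconvex effective Hamiltonian whose
minimum is $\min G+\beta$. Our aim is to give a simpler proof of this theorem, under
the same hypotheses and with all of its conclusions.\smallskip

For convex Hamiltonians, stochastic homogenization goes back to \cite{Sou99,RT} in the
inviscid case and to \cite{LS05,KRV} in the viscous one. Inviscid quasiconvex equations
were treated in \cite{DS09,AS}. Hill conditions first appeared in \cite{YZ19,KYZ20}, and
their scaled form in \cite{DK22}. Yilmaz \cite{Y21} settled the case $a>0$ of
\eqref{eq:HJ} by studying the ODE satisfied by the derivative of a corrector. His
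approach was carried over to non-quasiconvex $G$ in \cite{DKY} and to $a\ge0$ in
\cite{D24}.

More general results have since been obtained. Davini \cite{Ddeg} treated quasiconvex
Hamiltonians $H(x,p,\omega)$ when $a$ has zeros. Davini \cite{Dnondeg} and Kosygina and
Yilmaz \cite{KY} proved homogenization for general superlinear Hamiltonians when $a>0$.
Jin \cite{Jin} extended the latter result to $a\ge0$ by combining it with a continuous
dependence estimate for the parabolic equation. This gives another route to the
convergence statement of \cite{D24}. That route passes through the whole nonconvex
theory, and does not by itself give the shape of the effective Hamiltonian.\smallskip

The proof in \cite{D24} rests on exact correctors for the degenerate equation. It first
reduces to strictly quasiconvex $G$ by a stability theorem. It then studies viscosity
solutions separately on $\{a>0\}$ and $\{a=0\}$, proves uniqueness of correctors, and
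deduces their stationarity and, through Lusin's theorem, their measurability. The flat
part of the effective Hamiltonian requires gluing two correctors, with two cases
according to the measure of $\{a=0\}$. General initial data are reached through the
Lipschitz estimates and the reduction to linear data in \cite{DK17}.

Two observations allow us to omit all of these steps. The first is that a bounded
nonnegative solution of the corrector ODE with diffusion $a\vee n^{-2}$ solves the ODE
with diffusion $a$ up to an error $O(1/n)$, even when $G$ has flat pieces
(Lemma~\ref{lem:error}). So we never pass to the limit in the correctors. The second is
that the perturbed test function method works as soon as the limit of the perturbation
has the right sign, even if that limit is not zero (Lemma~\ref{lem:test}). Since $G$ is
monotone on each side of its minimum, suitable perturbations can be written down
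explicitly. One formula gives the upper bound on and off the flat part, and the hill
condition is used only for the lower bound at the minimum.

Several ingredients come from earlier work. The use of the ODE on a monotone branch of
$G$ is due to \cite{Y21}, and the truncation of $a$ from below appears in \cite{D24}.
Lemma~\ref{lem:error} can be seen as an ODE counterpart of the estimate in \cite{Jin}.
Lemma~\ref{lem:order} is a standard argument, used in a similar form in \cite{KY}.
Barriers joining two different slopes occur in \cite{Y21,DKY,D24,KY}, and cone-like
barriers are familiar from the metric approach of \cite{AS}. Our barrier over a hill is
a truncation of the one in \cite[Proposition 4.1]{DK22}. Perturbed test functions and
relaxed limits are due to Evans \cite{Evans} and to Barles and Perthame \cite{BP},
respectively.\smallskip

Section~\ref{sec:prelim} contains the assumptions and the statement.
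Section~\ref{sec:det} collects three deterministic lemmas. In Section~\ref{sec:corr} we
construct the approximate correctors and the effective Hamiltonian, and in
Section~\ref{sec:hom} we prove convergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and main result}

Let $(\Omega,\mathcal F,\P)$ be a probability space carrying a jointly measurable,
measure preserving and ergodic group action $(\tau_x)_{x\in\R}$. We call a jointly
measurable $f:\R\times\Omega\to\R$ \emph{stationary} if $f(x,\omega)=f(0,\tau_x\omega)$
for all $(x,\omega)$, and we write $\E[f]$ for the mean of $f(0,\cdot)$. The
coefficients $a,V:\R\times\Omega\to[0,1]$ are stationary and satisfy the following
conditions, where $\kappa>0$ is a constant.
\begin{itemize}
\item[(A)] $\sqrt{a(\cdot,\omega)}$ is $\kappa$--Lipschitz for every $\omega$.
\item[(V)] $V(\cdot,\omega)$ is $\kappa$--Lipschitz for every $\omega$.
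\item[(S)] Given $h\in(0,1)$ and $y>0$, for almost every $\omega$ there are
$\ell_1<\ell_2$ and $\delta>0$ with
\[
V(\cdot,\omega)\ge h\quad\hbox{on $[\ell_1,\ell_2]$}
\qquad\hbox{and}\qquad
\int_{\ell_1}^{\ell_2}\frac{dx}{a(x,\omega)\vee\delta}=y.
\]
\end{itemize}
The last one is the scaled hill condition. We let $\Ham$ be the class of functions
$G:\R\to\R$ for which there are $\alpha_0,\alpha_1>0$ and $\gamma>1$ such that, for all
$p,q\in\R$,
\begin{itemize}
\item[(G1)] $\alpha_0|p|^\gamma-1/\alpha_0\le G(p)\le\alpha_1(|p|^\gamma+1)$;
\item[(G2)] $|G(p)-G(q)|\le\alpha_1(|p|+|q|+1)^{\gamma-1}|p-q|$.
\end{itemize}
A function is \emph{quasiconvex} if its sublevel sets are convex. Partial differential
equations are understood in the viscosity sense \cite{CIL}. We recall the well-posedness
result that gives a meaning to the theorem below, see
\cite[Proposition 2.7 and Theorem 2.8]{DK17}.

\begin{prop}\label{prop:wp}
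Let $K\in\Ham$, and let $\sigma,W:\R\to\R$ be bounded and Lipschitz, possibly zero.
Consider the equation
$\partial_tu=\sigma(x)^2\partial^2_{xx}u+K(\partial_xu)+W(x)$ in $(0,+\infty)\times\R$.
\begin{itemize}
\item[(i)] For each uniformly continuous initial datum, there is a unique solution that
is uniformly continuous on $[0,+\infty)\times\R$.
\item[(ii)] Let $v$ be an upper semicontinuous subsolution and $w$ a lower
semicontinuous supersolution, with uniformly continuous initial values
$v(0,\cdot)\le w(0,\cdot)$. If $v-v(0,\cdot)$ and $w-w(0,\cdot)$ are bounded on
$[0,T]\times\R$ for every $T>0$, then $v\le w$.
\end{itemize}
\end{prop}

The following is the main theorem of \cite{D24}.

\begin{theorem}\label{thm:main}
Assume (A), (V) and (S). Let $\beta\ge0$ and let $G\in\Ham$ be quasiconvex. There exist
a quasiconvex function $\HV\in\Ham$ and a set $\hat\Omega$ of probability $1$ with the
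following property. For every $\omega\in\hat\Omega$ and every uniformly continuous
$g:\R\to\R$, the solution $u^\eps$ of \eqref{eq:HJ} with $u^\eps(0,\cdot)=g$ converges
as $\eps\to0^+$, locally uniformly on $[0,+\infty)\times\R$, to the solution
$\overline u$ of
\begin{equation}\label{eq:eff}
\partial_t\overline u=\HV(\partial_x\overline u)\quad\hbox{in $(0,+\infty)\times\R$},
\qquad \overline u(0,\cdot)=g.
\end{equation}
Moreover, $\HV(\R)=[\min G+\beta,+\infty)$, and $\HV^{-1}(\min G+\beta)$ is a compact
interval $[\theta_-,\theta_+]$ with $\theta_-\le\theta_+$.
\end{theorem}

\subsection{Two reductions and some notation}\label{sec:reduction}

Let $p_0$ be a minimum point of $G$. Subtracting $p_0x+t\min G$ from $u^\eps$ replaces
$G$ by $G(p_0+\cdot)-\min G$, and such translations preserve $\Ham$. We therefore assume
from now on that $\min G=G(0)=0$. By quasiconvexity, $G$ is then nondecreasing on
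$[0,+\infty)$.

The function $u^\eps(t,-x)$ solves \eqref{eq:HJ} with the \emph{reflected data}
$a(-x,\omega)$, $V(-x,\omega)$, $G(-p)$. These satisfy all our assumptions, for the
group $(\tau_{-x})_{x\in\R}$. This symmetry will allow us to consider nonnegative slopes
only.

For $n\in\N$ we put $a_n:=a\vee n^{-2}$, which still satisfies (A) and $a_n\le1$. For a
Lipschitz function $f:\R\to\R$ we write
\[
\LL[f]:=af'+G(f)+\beta V,\qquad \LL_n[f]:=a_nf'+G(f)+\beta V .
\]
One should think of $f$ as the derivative of a corrector.

\section{Deterministic estimates}\label{sec:det}

In this section $\omega$ is fixed and omitted from the notation. We begin with the
estimate that takes care of the degeneracy of $a$.

\begin{lemma}\label{lem:error}
Let $R>0$ and let $F:\R\to[0,R]$ be a $C^1$ solution of $\LL_n[F]=\lambda$. Then
\[
\big|\LL[F]-\lambda\big|\le\frac{(1+\kappa)^2R+\beta\kappa}{n}\qquad\hbox{in $\R$.}
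\]
\end{lemma}

\begin{proof}
We have $\LL[F]-\lambda=(a-a_n)F'$. It is thus enough to bound $a_n(x)|F'(x)|$ at a
point $x$ where $a_n(x)=n^{-2}$. If $|F'(x)|\le nR$ we are done, so assume
$|F'(x)|>nR$. By the mean value theorem, $|F'|\le nR$ at some point of $(x-1/n,x)$. Let
$y$ be the largest such point. Then $|F'(y)|=nR$, and $F'$ has a constant sign
$s\in\{\pm1\}$ on $[y,x]$. Since $G$ is nondecreasing on $[0,R]$, we have
$s\big(G(F(x))-G(F(y))\big)\ge0$. Subtracting the equations at $x$ and $y$ and
multiplying by $s$, we get
\[
a_n(x)|F'(x)|\le a_n(y)|F'(y)|+\beta|V(x)-V(y)|
\le\frac{(1+\kappa)^2}{n^2}\,nR+\frac{\beta\kappa}{n},
\]
where we used (V) and the bound $\sqrt{a_n(y)}\le(1+\kappa)/n$ given by (A).
\end{proof}

\begin{lemma}\label{lem:order}
Let $f,F\in C^1(\R)$ be bounded and nonnegative. If $\LL_n[f]\le\lambda$ and
$\LL_n[F]\ge\mu$ in $\R$ for some constants $\lambda<\mu$, then $f\le F$.
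\end{lemma}

\begin{proof}
Wherever $f\ge F$ we have $G(f)\ge G(F)$, hence
$(f-F)'\le(\lambda-\mu)/a_n\le\lambda-\mu<0$. If $f-F$ were positive at some point, it
would therefore stay positive to the left of that point and tend to $+\infty$ as
$x\to-\infty$. This contradicts boundedness.
\end{proof}

Now let $g$ be uniformly continuous and let $u^\eps$, $\eps\in(0,1]$, solve
\eqref{eq:HJ} with initial datum $g$. Given $\eta>0$, mollification provides a smooth
$g_\eta$ with bounded first and second derivatives and $|g_\eta-g|\le\eta$. For a large
constant $M_\eta$ independent of $\eps$, the functions $g_\eta+\eta+M_\eta t$ and
$g_\eta-\eta-M_\eta t$ are a supersolution and a subsolution of \eqref{eq:HJ}. By
Proposition~\ref{prop:wp},
\begin{equation}\label{eq:initial}
|u^\eps(t,x)-g(x)|\le2\eta+M_\eta t\qquad\hbox{on $[0,+\infty)\times\R$.}
\end{equation}
Consequently, the relaxed limits
\[
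u^*(t,x):=\limsup_{\eps\to0^+,\ (s,y)\to(t,x)}u^\eps(s,y),\qquad
u_*(t,x):=\liminf_{\eps\to0^+,\ (s,y)\to(t,x)}u^\eps(s,y)
\]
also satisfy \eqref{eq:initial} for every $\eta$. In particular, both equal $g$ at
$t=0$.

\begin{lemma}\label{lem:test}
Let $\varphi$ be a $C^2$ function, $(t_0,x_0)\in(0,+\infty)\times\R$ and
$\theta:=\partial_x\varphi(t_0,x_0)$. Let $f_\eps:\R\to\R$ be Lipschitz functions,
bounded uniformly in $\eps$, such that
\[
\chi_\eps(x):=\int_{x_0}^x\big(f_\eps(z/\eps)-\theta\big)\,dz\ \longrightarrow\ \chi(x)
\qquad\hbox{as $\eps\to0^+$, for every $x\in\R$.}
\]
\begin{itemize}
\item[(i)] If $u^*-\varphi$ has a strict local maximum at $(t_0,x_0)$, $\chi\ge0$, and
$\LL[f_\eps]\le\lambda$ a.e.\ for every $\eps$, then
$\partial_t\varphi(t_0,x_0)\le\lambda$.
\item[(ii)] If $u_*-\varphi$ has a strict local minimum at $(t_0,x_0)$, $\chi\le0$, and
$\LL[f_\eps]\ge\lambda$ a.e.\ for every $\eps$, then
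$\partial_t\varphi(t_0,x_0)\ge\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i). Reversing the inequalities gives (ii).

Let $\rho_r$ be a standard mollifier supported in $[-r,r]$. If $f$ is bounded and
Lipschitz, then $f*\rho_r-f$ and $\LL[f*\rho_r]-\LL[f]*\rho_r$ are $O(r)$ uniformly on
$\R$, because $f'$ is bounded, $a$ and $V$ are Lipschitz, and $G$ is locally Lipschitz.
Mollifying each $f_\eps$ at a small enough scale, we may thus assume that $f_\eps$ is
smooth and $\LL[f_\eps]\le\lambda+\eps$ everywhere, with the same limit $\chi$.

The functions $\chi_\eps$ are equi-Lipschitz, so they converge locally uniformly. The
upper relaxed limit of $u^\eps-\varphi-\chi_\eps$ is then $u^*-\varphi-\chi$. Since
$\chi\ge0=\chi(x_0)$, this function has a strict local maximum at $(t_0,x_0)$. Take a
sequence $\eps\to0^+$ along which the relaxed limit at $(t_0,x_0)$ is attained, and
maximize $u^\eps-\varphi-\chi_\eps$ on a small closed ball around that point. By
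strictness, the maximum points $(t_\eps,x_\eps)$ converge to $(t_0,x_0)$, so they are
eventually interior. The subsolution inequality for $u^\eps$ reads
\[
\partial_t\varphi\le\eps a\,\partial^2_{xx}\varphi+af_\eps'
+G\big(f_\eps+\partial_x\varphi-\theta\big)+\beta V ,
\]
where the derivatives of $\varphi$ are evaluated at $(t_\eps,x_\eps)$, and
$a,V,f_\eps,f_\eps'$ at $x_\eps/\eps$. As $\partial_x\varphi(t_\eps,x_\eps)\to\theta$
and the $f_\eps$ are uniformly bounded, the right-hand side equals
$\LL[f_\eps](x_\eps/\eps)+o(1)$, which is at most $\lambda+o(1)$.
\end{proof}

\section{Approximate correctors}\label{sec:corr}

For $\lambda>\beta$ we set
\[
R_\lambda:=\max\{p\ge0\,:\,G(p)\le\lambda\}>0,\qquad
C_\lambda:=(1+\kappa)^2R_\lambda+\beta\kappa .
\]

\begin{prop}\label{prop:corr}
For every $\lambda>\beta$ and $n\in\N$ there is a stationary function
$F_{\lambda,n}:\R\times\Omega\to[0,R_\lambda]$, Lipschitz and $C^1$ in $x$, such that
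\begin{equation}\label{eq:corr}
\LL_n[F_{\lambda,n}]=\lambda\qquad\hbox{and}\qquad
\big|\LL[F_{\lambda,n}]-\lambda\big|\le C_\lambda/n\qquad\hbox{in $\R\times\Omega$.}
\end{equation}
\end{prop}

\begin{proof}
For $y\in\R$, let $f_y(\cdot,\omega)$ be the forward solution of
\[
f'=\frac{\lambda-\beta V(x,\omega)-G(f)}{a_n(x,\omega)},\qquad f(y)=0 .
\]
The right-hand side is locally Lipschitz in $f$, positive at $f=0$, and nonpositive at
$f=R_\lambda$. Hence $f_y$ is defined on $[y,+\infty)$ and takes values in
$[0,R_\lambda]$. It is measurable in $\omega$ by Picard iteration. If $y'<y$, then
$f_{y'}(y)\ge0=f_y(y)$, so $f_{y'}\ge f_y$ on $[y,+\infty)$. We can therefore define
\[
F_{\lambda,n}(x,\omega):=\lim_{y\to-\infty}f_y(x,\omega).
\]
Passing to the limit in the integrated equation shows that $F_{\lambda,n}$ is a $C^1$
solution on $\R$. Its derivative is bounded because $a_n\ge n^{-2}$. It is jointly
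measurable, being measurable in $\omega$ and continuous in $x$, and it is stationary
because $f_y(x,\tau_z\omega)=f_{y+z}(x+z,\omega)$. The inequality in \eqref{eq:corr} is
Lemma~\ref{lem:error}.
\end{proof}

We can now define the effective Hamiltonian. For $\theta\ge0$, let
\[
\Lambda(\theta):=\big\{\lambda\in\Q\cap(\beta,+\infty)\,:\,
\E[F_{\lambda,n}]\ge\theta\ \hbox{ for infinitely many $n$}\big\},
\qquad
\HV(\theta):=\inf\Lambda(\theta).
\]
Note that $\HV(0)=\beta$. For $\theta\le0$, we define $\HV(\theta)$ as the value at
$-\theta$ of the function obtained in the same way from the reflected data.

\begin{prop}\label{prop:H}
The function $\HV$ is nonincreasing on $(-\infty,0]$ and nondecreasing on
$[0,+\infty)$. It satisfies $G\le\HV\le G+\beta$ and belongs to $\Ham$.
\end{prop}

\begin{proof}
By reflection, it suffices to work on $[0,+\infty)$. Indeed, (G2) for two points of
opposite signs follows by adding the estimates between each of them and $0$.

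The sets $\Lambda(\theta)$ shrink as $\theta$ grows, so $\HV$ is nondecreasing. If
$\lambda\in\Lambda(\theta)$, then $\theta\le R_\lambda$, that is, $G(\theta)\le\lambda$.
If $\lambda>G(\theta)+\beta$ is rational, Lemma~\ref{lem:order} with $f\equiv\theta$
gives $F_{\lambda,n}\ge\theta$ for all $n$, so $\lambda\in\Lambda(\theta)$. This proves
$G\le\HV\le G+\beta$, and (G1) for $\HV$ follows.

To prove (G2), let $s>0$ and take $\lambda\in\Lambda(\theta)$ with
$\lambda\le G(\theta)+\beta+1$. By (G1) we have $R_\lambda\le C(1+\theta)$, where $C$
depends only on $G$ and $\beta$. Hence, by (G2) and for another such constant $C'$,
\[
\LL_n[F_{\lambda,n}+s]\le\lambda+d,\qquad d:=C'(2\theta+s+1)^{\gamma-1}s .
\]
For every rational $\mu>\lambda+d$, Lemma~\ref{lem:order} gives
$F_{\mu,n}\ge F_{\lambda,n}+s$ for all $n$, so $\mu\in\Lambda(\theta+s)$. Taking the
infimum over $\mu$ and then over $\lambda$, we obtain
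$0\le\HV(\theta+s)-\HV(\theta)\le d$.
\end{proof}

\section{Proof of homogenization}\label{sec:hom}

We first choose the set $\hat\Omega$. Fix an integer $k\ge2$ and apply (S) with
$h=1-1/k$ and $y=k+1$. Shrinking the interval slightly and taking $n^{-2}\le\delta$, we
see that almost every $\omega$ satisfies
\begin{equation}\label{eq:hill}
V(\cdot,\omega)\ge1-\frac1k\quad\hbox{on $I$},\qquad\quad
\int_I\frac{dx}{a_n(x,\omega)}\ge k
\end{equation}
for some $n\in\N$ and some compact interval $I$ with rational endpoints. There are
countably many pairs $(I,n)$. We can thus fix a deterministic pair $(I_k,n_k)$ for which
the event $E_k$ defined by \eqref{eq:hill} has positive probability.

Consider the countable family of bounded stationary functions formed by the
$F_{\lambda,n}$ with $\lambda$ rational and by the indicators
$\mathbf 1_{E_k}(\tau_x\omega)$. By Birkhoff's theorem, there is a set $\hat\Omega$ of
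probability $1$ such that, for every $\omega\in\hat\Omega$ and every $f$ in this family,
\begin{equation}\label{eq:birkhoff}
\lim_{\eps\to0^+}\int_{x_1}^{x_2}f(z/\eps,\omega)\,dz=(x_2-x_1)\,\E[f]
\qquad\hbox{for all $x_1,x_2\in\R$.}
\end{equation}
We choose $\hat\Omega$ so that the same holds for the reflected data.

From now on we fix $\omega\in\hat\Omega$ and a uniformly continuous $g$, and we let
$u^*,u_*$ be as in Section~\ref{sec:det}.

\begin{prop}\label{prop:sub}
The function $u^*$ is a subsolution of $\partial_tu=\HV(\partial_xu)$.
\end{prop}

\begin{proof}
Let $\varphi$ be of class $C^2$ and let $u^*-\varphi$ have a strict local maximum at
$(t_0,x_0)$, with $t_0>0$. By reflection we may assume
$\theta:=\partial_x\varphi(t_0,x_0)\ge0$. Take $\lambda\in\Lambda(\theta)$ and $n$ such
that $F:=F_{\lambda,n}$ has mean $m\ge\theta$. Define
\[
f_\eps(x):=\big(F(x)-\psi(x-x_0/\eps)\big)^+,\qquad\hbox{where}\quad
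\psi(s):=(R_\lambda-s/n)^+ .
\]
Almost everywhere on $\{f_\eps=0\}$ we have $f_\eps'=0$, hence
$\LL[f_\eps]=\beta V<\lambda$. Almost everywhere on $\{f_\eps>0\}$ we have
$f_\eps'\le F'+1/n$ and $G(f_\eps)\le G(F)$. By \eqref{eq:corr}, it follows that
\[
\LL[f_\eps]\le\lambda+(C_\lambda+1)/n\qquad\hbox{a.e.\ in $\R$.}
\]
Moreover, $f_\eps=0$ to the left of $x_0/\eps$, and $f_\eps=F$ to the right of
$x_0/\eps+nR_\lambda$. In view of \eqref{eq:birkhoff}, the limit in
Lemma~\ref{lem:test} is
\[
\chi(x)=m(x-x_0)^+-\theta(x-x_0),
\]
which is nonnegative because $0\le\theta\le m$. We conclude that
$\partial_t\varphi(t_0,x_0)\le\lambda+(C_\lambda+1)/n$. Since $n$ can be taken
arbitrarily large and $\lambda\in\Lambda(\theta)$ is arbitrary, we get
$\partial_t\varphi(t_0,x_0)\le\HV(\theta)$.
\end{proof}

\begin{prop}\label{prop:super}
The function $u_*$ is a supersolution of $\partial_tu=\HV(\partial_xu)$.
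\end{prop}

\begin{proof}
Let $\varphi$ be of class $C^2$ and let $u_*-\varphi$ have a strict local minimum at
$(t_0,x_0)$, with $t_0>0$. Again we may assume
$\theta:=\partial_x\varphi(t_0,x_0)\ge0$.

Suppose first that $\HV(\theta)>\beta$, and take a rational
$\lambda\in(\beta,\HV(\theta))$. Then $\lambda\notin\Lambda(\theta)$, so
$F:=F_{\lambda,n}$ has mean $m<\theta$ for all large $n$. Set $f_\eps:=F+\theta-m$ for
every $\eps$. Since $G$ is nondecreasing on $[0,+\infty)$, we have
$\LL[f_\eps]\ge\LL[F]\ge\lambda-C_\lambda/n$. Also, $\chi\equiv0$ by
\eqref{eq:birkhoff}. Lemma~\ref{lem:test} gives
$\partial_t\varphi(t_0,x_0)\ge\lambda-C_\lambda/n$, and we conclude by letting
$n\to+\infty$ and then $\lambda\to\HV(\theta)$.

Suppose now that $\HV(\theta)=\beta$. Choose $R>\theta$ with $G(\pm R)\ge\beta$, and fix
$k\ge2$. Since $\P(E_k)>0$, \eqref{eq:birkhoff} shows that every neighborhood of $x_0$
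meets the set $\{z\,:\,\tau_{z/\eps}\omega\in E_k\}$ when $\eps$ is small enough. Hence
there are points $y_\eps$ with $\tau_{y_\eps}\omega\in E_k$ and $\eps y_\eps\to x_0$. By
stationarity, \eqref{eq:hill} holds with $n=n_k$ on the interval $J_\eps:=y_\eps+I_k$.
Let $f_\eps$ be the Lipschitz function that equals $R$ to the left of $J_\eps$, equals
$-R$ to the right of $J_\eps$, and satisfies
\[
f_\eps'=-\frac{c_\eps}{a_{n_k}}\quad\hbox{on $J_\eps$},\qquad\hbox{where}\quad
c_\eps:=2R\,\Big(\int_{J_\eps}\frac{dx}{a_{n_k}}\Big)^{-1}\le\frac{2R}{k}.
\]
Outside $J_\eps$ we have $\LL[f_\eps]\ge G(\pm R)\ge\beta$. Inside $J_\eps$, since
$a\le a_{n_k}$ and $G\ge0$, we have $\LL[f_\eps]\ge\beta(1-1/k)-2R/k$. The intervals
$\eps J_\eps$ shrink to $x_0$, so
\[
\chi(x)=-R|x-x_0|-\theta(x-x_0)\le0 .
\]
Lemma~\ref{lem:test} gives $\partial_t\varphi(t_0,x_0)\ge\beta-(\beta+2R)/k$, and we
conclude by letting $k\to+\infty$.
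\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:H}, the function $\HV$ belongs to $\Ham$, is quasiconvex, and
has minimum $\HV(0)=\beta$. As it is continuous and coercive, its range is
$[\beta,+\infty)$ and $\HV^{-1}(\beta)$ is a nonempty compact interval.

Since $\HV\in\Ham$, Proposition~\ref{prop:wp} applies to \eqref{eq:eff}. Together with
\eqref{eq:initial} and Propositions~\ref{prop:sub} and~\ref{prop:super}, it yields
$u^*\le\overline u\le u_*$. As $u_*\le u^*$ by definition, the three functions coincide.
This means that $u^\eps\to\overline u$ locally uniformly on $[0,+\infty)\times\R$. The
set $\hat\Omega$ was chosen independently of $g$, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and P.~E. Souganidis,
\emph{Stochastic homogenization of level-set convex Hamilton-Jacobi equations},
Int. Math. Res. Not. (2013), 3420--3449.

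\bibitem{BP} G.~Barles and B.~Perthame,
\emph{Discontinuous solutions of deterministic optimal stopping time problems},
RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{D24} A.~Davini,
\emph{Stochastic homogenization of a class of quasiconvex and possibly degenerate
viscous HJ equations in 1d}, J. Convex Anal. 31 (2024), 477--496; arXiv:2402.17031.

\bibitem{Ddeg} A.~Davini,
\emph{Stochastic homogenization of quasiconvex degenerate viscous HJ equations in 1d},
arXiv:2402.17795.

\bibitem{Dnondeg} A.~Davini,
\emph{Stochastic homogenization of nondegenerate viscous HJ equations in 1d},
arXiv:2306.12145.

\bibitem{DK17} A.~Davini and E.~Kosygina,
\emph{Homogenization of viscous and non-viscous HJ equations: a remark and an
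application}, Calc. Var. Partial Differential Equations 56 (2017), Paper No. 95.

\bibitem{DK22} A.~Davini and E.~Kosygina,
\emph{Stochastic homogenization of a class of nonconvex viscous HJ equations in one
space dimension}, J. Differential Equations 333 (2022), 231--267.

\bibitem{DKY} A.~Davini, E.~Kosygina, and A.~Yilmaz,
\emph{Stochastic homogenization of nonconvex viscous Hamilton-Jacobi equations in one
space dimension}, Comm. Partial Differential Equations 49 (2024).

\bibitem{DS09} A.~Davini and A.~Siconolfi,
\emph{Exact and approximate correctors for stochastic Hamiltonians: the 1-dimensional
case}, Math. Ann. 345 (2009), 749--782.

\bibitem{Evans} L.~C. Evans,
\emph{The perturbed test function method for viscosity solutions of nonlinear PDE},
Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{Jin} G.~Jin,
\emph{Adding viscosity can destroy stochastic homogenization of quasiconvex
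Hamilton--Jacobi equations}, arXiv:2612.01450.

\bibitem{KRV} E.~Kosygina, F.~Rezakhanlou, and S.~R.~S. Varadhan,
\emph{Stochastic homogenization of Hamilton-Jacobi-Bellman equations},
Comm. Pure Appl. Math. 59 (2006), 1489--1521.

\bibitem{KY} E.~Kosygina and A.~Yilmaz,
\emph{Homogenization of nonconvex viscous Hamilton-Jacobi equations in stationary
ergodic media in one dimension}, arXiv:2403.15963.

\bibitem{KYZ20} E.~Kosygina, A.~Yilmaz, and O.~Zeitouni,
\emph{Homogenization of a class of one-dimensional nonconvex viscous Hamilton-Jacobi
equations with random potential}, Comm. Partial Differential Equations 45 (2020),
32--56.

\bibitem{LS05} P.-L. Lions and P.~E. Souganidis,
\emph{Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic
media}, Comm. Partial Differential Equations 30 (2005), 335--375.

\bibitem{RT} F.~Rezakhanlou and J.~E. Tarver,
\emph{Homogenization for stochastic Hamilton-Jacobi equations},
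Arch. Ration. Mech. Anal. 151 (2000), 277--309.

\bibitem{Sou99} P.~E. Souganidis,
\emph{Stochastic homogenization of Hamilton-Jacobi equations and some applications},
Asymptot. Anal. 20 (1999), 1--11.

\bibitem{Y21} A.~Yilmaz,
\emph{Stochastic homogenization of a class of quasiconvex viscous Hamilton-Jacobi
equations in one space dimension}, J. Differential Equations 300 (2021), 660--691.

\bibitem{YZ19} A.~Yilmaz and O.~Zeitouni,
\emph{Nonconvex homogenization for one-dimensional controlled random walks in random
potential}, Ann. Appl. Probab. 29 (2019), 36--88.

\end{thebibliography}

\end{document}
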